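\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=27mm]{geometry}
\usepackage{lmodern,amsmath,amssymb,amsthm,microtype}
\usepackage{tikz,enumitem,booktabs}
\usepackage[font=small,labelfont=bf]{caption}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\MM}{\mathcal M}
\newcommand{\PP}{\mathcal P}
\newcommand{\ZZ}{\mathbb Z}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sgn}{sgn}

\title{Exact Ramsey numbers and zero-sum theorems\\ for nonnested matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine exactly how many vertices a red--blue coloured complete ordered graph needs in order to contain a nonnested matching of prescribed size in one colour. A matching is nonnested if none of its edges encloses another. For all $k\ge\ell\ge1$, we prove that $2k+\ell-1$ vertices force a red nonnested matching with $k$ edges or a blue one with $\ell$ edges, and that fewer vertices do not. The case $k=\ell$ is the $3k-1$ conjecture of Barát, Gyárfás and Tóth.

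The argument works in every uniformity. For ordered $r$-uniform hypergraphs the answer is $rk+\ell-1$, the same as without an order, although only $r$ of the $\frac12\binom{2r}{r}$ relative positions of two edges are permitted. We also obtain the exact zero-sum analogue for edge labels in an abelian $p$-group whose order divides $k$. Both results come from one construction of signed integer weights on nonnested matchings. The Ramsey theorem follows from these weights by Rolle's theorem.
\end{abstract}

\medskip
\noindent\textbf{Keywords.} ordered graph; ordered hypergraph; nonnested matching; Ramsey number; zero-sum problem.

\section{Introduction}\label{sec:intro}
Colour each edge of a complete graph red or blue, and look for edges of one colour with no vertex in common. On the vertices $1,\ldots,5$, two such edges always exist. Writing $ab$ for the edge $\{a,b\}$, arrange
\begin{equation}\label{eq:five}
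12,\quad 35,\quad 24,\quad 13,\quad 45
\end{equation}
around a circle. Neighbours on this circle are disjoint, and two neighbours receive the same colour because five is odd. Four vertices are not enough: colour the triangle on $1,2,3$ red and the three edges at $4$ blue.

This argument proves slightly more than was asked. Two edges are \emph{nested} if one encloses the other in the vertex order, as $14$ encloses $23$. No two neighbours in Eq.~\eqref{eq:five} are nested. Thus, when two disjoint edges of one colour are wanted, prohibiting nesting does not raise the number of vertices required.

We prove that the prohibition is free for any number of edges, as conjectured by Barát, Gyárfás and Tóth~\cite{BGT}. It remains free when an edge has more than two vertices, and when the colours are replaced by group elements that must add up to zero, provided that the order of the group is a prime power dividing the number of edges. The five edges above will serve as a running example.

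\subsection{Nonnested matchings in graphs and hypergraphs}\label{sec:objects}
Fix an integer $r\ge2$ and put $[n]=\{1,\ldots,n\}$. The \emph{complete ordered $r$-uniform hypergraph} $K_n^{(r)}$ has vertex set $[n]$ in its usual order, and its edges are all the $r$-element subsets. For $r=2$ we write $K_n$. A \emph{$k$-matching} is a set of $k$ pairwise disjoint edges.

We call a matching \emph{nonnested} if, between two consecutive vertices of any of its edges, there is at most one vertex of each of its other edges. For graphs this is the usual notion. It permits a \emph{separated} pair such as $12,34$ and a \emph{crossing} pair such as $13,24$, and it excludes the pair $14,23$.

For larger $r$ the condition is quite restrictive. Record the relative position of two disjoint edges $X,Y$ by a word that says, from left to right, which edge owns each vertex. There are $\frac12\binom{2r}{r}$ words beginning with $X$. In a nonnested pair the letters must alternate wherever the two edges overlap, so only the $r$ words
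\[
X^a(YX)^{r-a}Y^a,\qquad 1\le a\le r,
\]
are permitted. Fig.~\ref{fig:patterns} shows them for $r=3$.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[x=.65cm,font=\small]
\foreach \sh/\xa/\xb/\xc/\ya/\yb/\yc/\word in
 {0/1/3/5/2/4/6/XYXYXY,5/1/2/4/3/5/6/XXYXYY,10/1/2/3/4/5/6/XXXYYY}{
 \begin{scope}[xshift=\sh cm]
 \draw[gray!50] (1,0)--(6,0);
 \draw[thick] (\xa,0) to[bend left=60] (\xb,0) to[bend left=60] (\xc,0);
 \draw[thick,dashed] (\ya,0) to[bend left=60] (\yb,0) to[bend left=60] (\yc,0);
 \foreach \pt in {1,...,6}{\node[circle,fill=black,inner sep=1.3pt] at (\pt,0) {};}
 \node at (3.5,-.55) {$\word$};
 \end{scope}}
\end{tikzpicture}
\caption{The three permitted positions of two triples, out of ten. Arcs join consecutive vertices of a triple. The pair is nonnested exactly when no arc encloses another.}\label{fig:patterns}
\end{figure}

Two properties follow at once from the definition. Every subset of a nonnested matching is nonnested. Also, if all vertices of one nonnested matching precede all vertices of another, then their union is nonnested.

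\subsection{Colouring edges: how many vertices force a matching?}\label{sec:history}
Let $R_r(k,\ell)$ be the least $n$ such that every red--blue colouring of the edges of $K_n^{(r)}$ has a red nonnested $k$-matching or a blue nonnested $\ell$-matching. By symmetry we may take $k\ge\ell$.

If nesting is allowed, the corresponding number for graphs is $2k+\ell-1$, by a theorem of Cockayne and Lorimer~\cite{CL}. In particular, $3k-1$ vertices force a monochromatic $k$-matching. Károlyi, Pach and Tóth~\cite{KPT} showed that such a matching can be found without crossing pairs, and Barát, Gyárfás and Tóth~\cite{BGT} showed that it can be found without separated pairs. For the third relation, the latter authors conjectured that
\begin{equation}\label{eq:conjecture}
R_2(k,k)=3k-1,\qquad\text{and more generally}\qquad R_2(k,\ell)=2k+\ell-1.
\end{equation}
They proved the second equality for $\ell\le3$. They also verified the first for colourings that contain a red $K_{2k-1}$ or a blue $K_{k-1,2k}$, and obtained the general bound $R_2(k,k)\le4k-3$ for $k\ge2$. Barát~\cite{Barat} later reported improvements of this bound by an additive constant.

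One approach to the conjecture counts the edges in each colour. Barát, Freschi and Tóth~\cite{BFT} conjectured that an ordered graph on $n\ge2k$ vertices with no nonnested $k$-matching has at most $(k-1)n$ edges, which would lower the Ramsey bound to about $(2+\sqrt3)k$; see~\cite{Barat}. De Castro~\cite{dC} classified the extremal graphs for $n=2k$ and disproved this edge bound for all $k\ge5$ and $n\ge2k+1$. In any case, passing to the majority colour cannot give Eq.~\eqref{eq:conjecture}. The constructions in~\cite{BFT} have $(k-1)n$ edges, which is more than half of $\binom n2$ when $n=3k-1$ and $k\ge3$.

Theorem~\ref{thm:main} proves Eq.~\eqref{eq:conjecture} and extends it to every uniformity:
\[
R_r(k,\ell)=rk+\ell-1\qquad(k\ge\ell\ge1).
\]
For unrestricted matchings in hypergraphs, the diagonal value $(r+1)k-1$ is due to Alon and Frankl~\cite{AF} and to Gyárfás (see~\cite{BGT}). It is the two-colour case of the theorem of Alon, Frankl and Lovász~\cite{AFL}.

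Bialostocki and Dierker~\cite{BD} strengthened that diagonal result in the manner of the Erdős--Ginzburg--Ziv theorem~\cite{EGZ}: if the edges on $(r+1)k-1$ vertices are labelled by elements of $\ZZ_k$, then some $k$-matching has label sum zero. Theorem~\ref{thm:zero} shows that this matching can be chosen nonnested when $k$ is a prime power. More generally, it gives the exact number of vertices needed for labels in any abelian $p$-group whose order divides $k$.

\subsection{Plan of the proof and notation}\label{sec:plan}
The proof replaces the odd cycle in Eq.~\eqref{eq:five} by a system of positive and negative weights on nonnested $k$-matchings. The weights do not depend on the colouring. Their main feature is a cancellation: after we forget all but $j$ edges of each matching, the remaining weight is carried by the first $(r+1)j$ vertices. A colouring turns the weights into a polynomial in one variable, and a smallest counterexample would give that polynomial and its derivatives too many zeros.

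Section~\ref{sec:ramsey} states the Ramsey theorem and derives it from the existence of the weights. Section~\ref{sec:weights} constructs the weights. Section~\ref{sec:consequences} treats blockers, additional colours, twisted drawings and zero-sum matchings. The table lists the notation shared by these sections.

\begin{center}
\small
\begin{tabular}{@{}lp{10.3cm}@{}}
\toprule
Symbol & Meaning\\
\midrule
$K_n^{(r)}$ & All $r$-element subsets of the ordered set $[n]$\\
$R_r(k,\ell)$ & Least $n$ forcing a red nonnested $k$-matching or a blue nonnested $\ell$-matching\\
$\MM_j(n)$ & Sequences $(e_1,\ldots,e_j)$ that list, in any order, the edges of a nonnested $j$-matching in $K_n^{(r)}$\\
\bottomrule
\end{tabular}
\end{center}

\section{The two-colour Ramsey numbers}\label{sec:ramsey}
On $(r+1)k-1$ vertices we can afford $r+1$ vertices for each edge of the matching except the last. An induction can therefore discard the first $(r+1)j$ vertices, provided that they contain nonnested $j$-matchings of both colours. Whichever colour appears on the remaining vertices can then be extended. The main step of this section shows that such an initial interval exists unless the desired matching is already present.

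\begin{theorem}\label{thm:main}
For all $r\ge2$ and $k\ge\ell\ge1$,
\[
R_r(k,\ell)=rk+\ell-1.
\]
In particular, every red--blue colouring of the ordered graph $K_{3k-1}$ contains a monochromatic nonnested $k$-matching.
\end{theorem}

Subsection~\ref{sec:marginals} describes the weights that we need. Subsection~\ref{sec:rolle} uses them to find the initial interval and completes the proof.

\subsection{Signed weights with equal marginals}\label{sec:marginals}
Consider the five neighbouring pairs in Eq.~\eqref{eq:five}, listed and weighted as follows.
\begin{center}
\small
\begin{tabular}{@{}lccccc@{}}
\toprule
First edge & $12$ & $24$ & $24$ & $45$ & $45$\\
Second edge & $35$ & $35$ & $13$ & $13$ & $12$\\
\midrule
Weight & $+1$ & $-1$ & $+1$ & $-1$ & $+1$\\
\bottomrule
\end{tabular}
\end{center}
If we forget the second edges, everything cancels except weight $1$ on the edge $12$. Forgetting the first edges has the same result.

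In general, a \emph{weighting} is an integer-valued function $\mu$ on the sequences $(e_1,\ldots,e_k)$ of a fixed length, where each $e_i$ is an $r$-element set of positive integers, and only finitely many values are nonzero. It is \emph{supported on} a set if it vanishes outside that set. For $J\subseteq[k]$, the \emph{marginal of $\mu$ on $J$} is obtained by deleting the entries with indices outside $J$, keeping the other entries in their original order, and adding the weights of sequences that become equal. The marginal on the empty set is a single number, the total weight.

\begin{theorem}\label{thm:weights}
Let $r\ge2$, $k\ge1$ and $0\le d\le k$. There are weightings $\mu$ and $\mu_0,\ldots,\mu_d$ such that
\begin{enumerate}[label=\textup{(\roman*)},itemsep=1pt]
\item $\mu$ is supported on $\MM_k(rk+d)$;
\item $\mu_0=1$, and $\mu_j$ is supported on $\MM_j((r+1)j)$ for $1\le j\le d$;
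\item for every $J\subseteq[k]$ with $|J|\le d$, the marginal of $\mu$ on $J$ is $\mu_{|J|}$.
\end{enumerate}
\end{theorem}

The parameter $d$ is the number of vertices that a $k$-matching leaves uncovered. The table gives an example with $r=k=2$ and $d=1$. We prove the theorem in Section~\ref{sec:weights}, without reference to colourings.

\subsection{An initial interval containing both colours}\label{sec:rolle}
We now encode the colours by $0$ and $1$ and attach a polynomial to each weighting. Taking a marginal will correspond to differentiating, and a missing monochromatic matching will correspond to a zero at $0$ or $1$. The use of Rolle's theorem below is the classical argument for two-point interpolation; see Pólya~\cite{Polya}.

\begin{lemma}\label{lem:dichotomy}
Every red--blue colouring of $K^{(r)}_{(r+1)k-1}$ has at least one of the following properties.
\begin{enumerate}[label=\textup{(\alph*)},itemsep=1pt]
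\item There is a monochromatic nonnested $k$-matching.
\item For some $1\le j<k$, the first $(r+1)j$ vertices contain both a red and a blue nonnested $j$-matching. These two matchings may share vertices.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply Theorem~\ref{thm:weights} with $d=k-1$. Put $\chi(e)=1$ if $e$ is red and $\chi(e)=0$ if $e$ is blue. For $0\le j<k$, define the real polynomial
\[
q_j(z)=\sum_{(e_1,\ldots,e_j)}\mu_j(e_1,\ldots,e_j)\prod_{i=1}^{j}\bigl(z-\chi(e_i)\bigr),
\]
where the sum is over sequences of nonzero weight. Define $q_k$ in the same way from $\mu$. All edges occurring in these sums lie in $[(r+1)k-1]$, and $q_0=1$.

Marginals can be taken in stages. Hence, by (iii), deleting any one entry turns the weighting that defines $q_j$ into $\mu_{j-1}$. Differentiating the product omits each of its $j$ factors in turn, so
\begin{equation}\label{eq:appell}
q_j'=j\,q_{j-1}\qquad(1\le j\le k).
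\end{equation}

A product vanishes at $z=0$ unless all its edges are red, and it vanishes at $z=1$ unless all its edges are blue. Suppose that both (a) and (b) fail. By (i) and (ii),
\begin{equation}\label{eq:zeros}
q_k(0)=q_k(1)=0,\qquad q_j(0)\,q_j(1)=0\quad(1\le j<k).
\end{equation}
Rolle's theorem and Eq.~\eqref{eq:appell} give a zero of $q_{k-1}$ in the open interval $(0,1)$. Now let $1\le j<k$, and suppose that $q_j$ has a zero in $(0,1)$. By Eq.~\eqref{eq:zeros}, it has a second zero at $0$ or $1$. Strictly between these two zeros lies a zero of $q_{j-1}$, again in $(0,1)$. Descending in this way produces a zero of $q_0=1$, which is impossible.
\end{proof}

In the five-vertex example, $q_1(z)=z-\chi(12)$. Thus $q_2$ is a monic quadratic whose minimum is at $0$ or $1$. If no neighbouring pair were monochromatic, then $q_2$ would equal $z(z-1)$, whose minimum is at $1/2$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
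For the lower bound, take $rk+\ell-2$ vertices and distinguish $\ell-1$ of them. Colour an edge blue if it contains a distinguished vertex, and red otherwise. A blue matching has at most $\ell-1$ edges. The red edges lie on $rk-1$ vertices, so a red matching has at most $k-1$ edges.

We next prove $R_r(k,k)\le(r+1)k-1$ by induction on $k$. Apply Lemma~\ref{lem:dichotomy} to a colouring on that many vertices. In case (a), which is the only possibility for $k=1$, we are done. In case (b), exactly $(r+1)(k-j)-1$ vertices follow the first $(r+1)j$. By induction they contain a monochromatic nonnested $(k-j)$-matching. The initial interval supplies a nonnested $j$-matching of the same colour. One matching lies entirely before the other, so their union is a monochromatic nonnested $k$-matching.

Finally, let $k\ge\ell$ and colour $K^{(r)}_{rk+\ell-1}$. Append $k-\ell$ new vertices and colour every edge containing a new vertex blue. There are now $(r+1)k-1$ vertices, and hence a monochromatic nonnested $k$-matching. If it is red, it avoids the new vertices. If it is blue, at most $k-\ell$ of its edges meet them, and at least $\ell$ of its edges belong to the original hypergraph.
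\end{proof}

\section{Constructing the weights from moving markers}\label{sec:weights}
To prove Theorem~\ref{thm:weights}, we need a family of nonnested matchings in which all the edges can move independently and can overtake one another. Each edge will be carried by its own team of $r+1$ markers. At a given moment $r$ of these markers describe the edge, while the spare marker travels from the back of the team to the front. The vertices are the ranks of the markers, so $j$ teams use at most $(r+1)j$ vertices however far apart they are.

Subsection~\ref{sec:markers} defines this motion. Subsection~\ref{sec:parts} gives a summation formula on a grid, and Subsection~\ref{sec:definition} applies it to the grid of all possible times of the teams.

\subsection{Teams, ranks and edges}\label{sec:markers}
A \emph{team} consists of $r+1$ markers at nonnegative integer positions, which need not be distinct. The positions depend on an integer \emph{time} $s\ge0$. For $s\le2r$, they are
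\[
0,\quad\min\{s,2\},\quad\min\{s,4\},\quad\ldots,\quad\min\{s,2r\}.
\]
For $s\ge2r$, we call the team \emph{ready} and write
\[
s=2r+(2r+2)a+b,\qquad a\ge0,\quad 0\le b\le2r+1.
\]
The team then has one marker at each point of
\[
A(s)=\{2a+2,\,2a+4,\,\ldots,\,2a+2r\},
\]
and a \emph{spare} marker at $2a+b$. The two descriptions agree at $s=2r$. When $a$ increases, the spare marker advances to the new last point of $A(s)$, and the rearmost marker becomes spare without moving. For $r=2$, the motion begins as follows, with the points of $A(s)$ in bold.
\begin{center}
\small
\begin{tabular}{@{}l*{13}{c}@{}}
\toprule
Time $s$ &0&1&2&3&4&5&6&7&8&9&10&11&12\\
\midrule
First marker &0&0&0&0&0&1&2&3&4&5&\textbf{6}&\textbf{6}&\textbf{6}\\
Second marker &0&1&2&2&\textbf{2}&\textbf{2}&\textbf{2}&\textbf{2}&\textbf{2}&\textbf{2}&2&3&4\\
Third marker &0&1&2&3&\textbf{4}&\textbf{4}&\textbf{4}&\textbf{4}&\textbf{4}&\textbf{4}&\textbf{4}&\textbf{4}&\textbf{4}\\
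\bottomrule
\end{tabular}
\end{center}

Put $L=(2r+2)(r+2)$. The motion has three properties.
\begin{enumerate}[label=(P\arabic*),itemsep=1pt,leftmargin=*]
\item In one time step, each marker stays in place or advances by one.
\item At time $0$ all markers are at position $0$. At every time $s\le2r$, at least one is.
\item If $s'\ge s+L$, then every position occupied at time $s'$ is larger than every position occupied at time $s$.
\end{enumerate}
For (P3), set $a=0$ also when $s<2r$. All positions then lie between $2a$ and $2a+2r+1$, and $L$ time steps increase $a$ by at least $r+1$.

Now take teams numbered $1,\ldots,j$, each with its own time. A \emph{state} is the vector $u=(s_1,\ldots,s_j)$ of these times. A marker of team $i$ at position $x$ occupies the \emph{site} $(x,i)$. We order the sites from the front to the back, breaking ties by team number:
\[
(x,i)\prec(y,m)\quad\text{if}\quad x>y,\quad\text{or if}\quad x=y\ \text{ and }\ i<m.
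\]
The \emph{rank} $\rk_u(\sigma)$ of a site $\sigma$ is the number of markers that occupy $\sigma$ or an earlier site in the state $u$. All markers are counted, including spare markers and those of teams that are not ready. Consequently,
\begin{equation}\label{eq:strict}
\rk_u(\sigma)<\rk_u(\sigma')\qquad\text{if $\sigma\prec\sigma'$ and $\sigma'$ is occupied in $u$.}
\end{equation}
When team $i$ is ready, its edge is
\[
E_i(u)=\{\rk_u(x,i):x\in A(s_i)\}.
\]
By Eq.~\eqref{eq:strict}, this set consists of $r$ distinct positive integers. Markers at position $0$ do not contribute to these ranks. Thus no vertex of $E_i(u)$ exceeds the number of markers at positive positions.

For example, let $r=2$ and $u=(10,4)$. The occupied sites, in order, are
\[
(6,1),\ (4,1),\ (4,2),\ (2,1),\ (2,2),\ (0,2).
\]
The fourth and sixth hold spare markers. Hence $E_1(u)=12$ and $E_2(u)=35$.

The weights will combine edges read in slightly different states. The next lemma allows this, as long as teams with larger numbers are read later. Inequalities between states are coordinatewise.

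\begin{lemma}\label{lem:matching}
Let $u_1\le u_2\le\cdots\le u_j\le u_1+(1,\ldots,1)$ be states such that team $i$ is ready in $u_i$ for each $i$. Then $E_1(u_1),\ldots,E_j(u_j)$ form a nonnested $j$-matching.
\end{lemma}
\begin{proof}
Let $S_i$ be the set of $r$ sites that define $E_i(u_i)$. These sets are pairwise disjoint. We claim that the map sending each $\sigma\in S_i$ to $\rk_{u_i}(\sigma)$ is strictly increasing on $S_1\cup\cdots\cup S_j$. Within one set $S_i$, this is Eq.~\eqref{eq:strict}. So let $i<m$, and take $\sigma=(x,i)\in S_i$ and $\sigma'=(y,m)\in S_m$.

Suppose first that $\sigma\prec\sigma'$. Markers never move backwards, so the rank of a fixed site cannot decrease from $u_i$ to $u_m$. Together with Eq.~\eqref{eq:strict}, this gives
\[
\rk_{u_i}(\sigma)\le\rk_{u_m}(\sigma)<\rk_{u_m}(\sigma').
\]

Suppose next that $\sigma'\prec\sigma$. Since $i<m$, this forces $y>x$. Both positions are even, so $y\ge x+2$. A marker counted by $\rk_{u_m}(\sigma')$ has position at least $y$ in $u_m$. By (P1), its position in $u_i$ is at least $y-1>x$. It is therefore counted by $\rk_{u_i}(\sigma)$, which also counts a further marker at position $x$. Hence $\rk_{u_m}(\sigma')<\rk_{u_i}(\sigma)$, proving the claim.

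The edges are thus pairwise disjoint and are arranged in the same way as the sets $S_i$. Two consecutive sites of $S_i$ have the form $(x+2,i)\prec(x,i)$. For $m\ne i$, only one site of team $m$ with even position lies between them: it is $(x+2,m)$ if $m>i$, and $(x,m)$ if $m<i$. The matching is therefore nonnested.
\end{proof}

\subsection{Summation by parts on a grid}\label{sec:parts}
The integral of a Jacobian determinant over a box depends only on boundary values. We use a discrete form of this fact, which has integer coefficients. It is Stokes' formula for cup products on the Freudenthal triangulation of the box~\cite{Freudenthal}, and we include the proof to fix the signs.

Let $j,T\ge1$ and $B=\{0,\ldots,T\}^j$. A \emph{path} is a sequence of points of $B$ in which each step increases one coordinate by one, and no coordinate is increased twice. The index of that coordinate is the \emph{direction} of the step. The \emph{sign} of a path is $+1$ or $-1$ according as its sequence of directions has an even or odd number of inversions. Let $\PP$ be the set of paths $v=(v_0,\ldots,v_j)$ with $j$ steps. For $m\in[j]$ and $c\in\{0,T\}$, let $\PP_m^c$ be the set of paths with $j-1$ steps on which the $m$th coordinate is constantly $c$.

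For functions $F_1,\ldots,F_j\colon B\to\ZZ$, define
\begin{equation}\label{eq:bracket}
\langle F_1,\ldots,F_j\rangle=\sum_{v\in\PP}\sgn(v)\prod_{i=1}^{j}\bigl(F_i(v_i)-F_i(v_{i-1})\bigr).
\end{equation}
The empty bracket, for $j=0$, is $1$. For $j=1$, the sum telescopes to $F_1(T)-F_1(0)$. The next lemma extends this telescoping to every dimension.

\begin{lemma}\label{lem:parts}
Fix $h\in[j]$. For a sequence $w=(w_0,\ldots,w_{j-1})$ of points of $B$, put
\begin{equation}\label{eq:phi}
\varphi(w)=\prod_{i<h}\bigl(F_i(w_i)-F_i(w_{i-1})\bigr)\cdot F_h(w_{h-1})\cdot\prod_{i>h}\bigl(F_i(w_{i-1})-F_i(w_{i-2})\bigr).
\end{equation}
Then
\begin{equation}\label{eq:parts}
\langle F_1,\ldots,F_j\rangle=\sum_{m=1}^{j}(-1)^{h+m}
\Biggl(\,\sum_{w\in\PP_m^T}\sgn(w)\varphi(w)-\sum_{w\in\PP_m^0}\sgn(w)\varphi(w)\Biggr).
\end{equation}
\end{lemma}
\begin{proof}
For an integer-valued function $\alpha$ of $a+1$ points and such a function $\beta$ of $b+1$ points, write
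\begin{align*}
(\delta\alpha)(v_0,\ldots,v_{a+1})&=\sum_{t=0}^{a+1}(-1)^t\alpha(v_0,\ldots,\widehat{v_t},\ldots,v_{a+1}),\\
(\alpha\smile\beta)(v_0,\ldots,v_{a+b})&=\alpha(v_0,\ldots,v_a)\,\beta(v_a,\ldots,v_{a+b}),
\end{align*}
where the hat marks an omitted point. Direct expansion gives the standard identities $\delta\delta\alpha=0$ and
$\delta(\alpha\smile\beta)=\delta\alpha\smile\beta+(-1)^a\alpha\smile\delta\beta$; see~\cite[Lemmas~2.1 and~3.6]{Hatcher}. In this notation,
\[
\varphi=\delta F_1\smile\cdots\smile\delta F_{h-1}\smile F_h\smile\delta F_{h+1}\smile\cdots\smile\delta F_j,
\]
so $\delta\varphi=(-1)^{h-1}\delta F_1\smile\cdots\smile\delta F_j$. Summing over $\PP$ yields
\[
(-1)^{h-1}\langle F_1,\ldots,F_j\rangle
=\sum_{v\in\PP}\sum_{t=0}^{j}(-1)^t\sgn(v)\,\varphi(v_0,\ldots,\widehat{v_t},\ldots,v_j).
\]

For $0<t<j$, exchanging the directions of steps $t$ and $t+1$ reverses the sign of $v$ and changes only the omitted point $v_t$. These terms cancel in pairs.

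Each remaining term evaluates $\varphi$ on a path $w$ with $j-1$ steps. Let $m$ be the direction missing from $w$, and let $c$ be the constant value of its $m$th coordinate. If $c>0$, we can put a step in direction $m$ before $w$. This gives a term with $t=0$ and coefficient $(-1)^{m-1}\sgn(w)$. If $c<T$, we can put such a step after $w$. This gives a term with $t=j$ and coefficient $(-1)^j(-1)^{j-m}\sgn(w)=(-1)^m\sgn(w)$. The two terms cancel when $0<c<T$. Multiplying the surviving terms by $(-1)^{h-1}$ gives Eq.~\eqref{eq:parts}.
\end{proof}

\subsection{The weights and their marginals}\label{sec:definition}
Fix $k$, and put
\[
T=2r+k(L+1).
\]
For $1\le j\le k$, regard the points of $\{0,\ldots,T\}^j$ as states of $j$ teams. Given integer-valued functions $f_1,\ldots,f_j$ on the $r$-element sets of positive integers, let
\begin{equation}\label{eq:F}
F_i(u)=
\begin{cases}
f_i(E_i(u))&\text{if team $i$ is ready in $u$},\\
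0&\text{otherwise}.
\end{cases}
\end{equation}
Expand the products in Eq.~\eqref{eq:bracket}. After discarding the terms that are zero because a team is not ready, each path $v$ contributes terms
\[
\pm\prod_{i=1}^{j}f_i(E_i(u_i)),\qquad u_i\in\{v_{i-1},v_i\},
\]
where team $i$ is ready in $u_i$. Collecting terms with the same sequence of edges defines a weighting $\mu_j$, independent of $f_1,\ldots,f_j$, such that
\begin{equation}\label{eq:mu}
\langle F_1,\ldots,F_j\rangle=\sum_{(e_1,\ldots,e_j)}\mu_j(e_1,\ldots,e_j)\prod_{i=1}^{j}f_i(e_i).
\end{equation}
Set $\mu_0=1$. The states in each term satisfy $u_1\le\cdots\le u_j\le u_1+(1,\ldots,1)$, and there are $(r+1)j$ markers. By Lemma~\ref{lem:matching}, the weighting $\mu_j$ is supported on $\MM_j((r+1)j)$.

Taking a marginal amounts to making one of the functions $f_i$ identically $1$. We will see that only one face of the grid then contributes to Eq.~\eqref{eq:parts}, namely the face on which that team has not left position $0$.

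\begin{lemma}\label{lem:marginal}
For $1\le h\le j\le k$, the marginal of $\mu_j$ on $[j]\setminus\{h\}$ is $\mu_{j-1}$.
\end{lemma}
\begin{proof}
Let $f_h\equiv1$, and let the other functions $f_i$ be arbitrary. It suffices to show that $\langle F_1,\ldots,F_j\rangle$ equals the bracket formed from $j-1$ teams and the functions $f_i$, $i\ne h$, in their original order. The lemma then follows from Eq.~\eqref{eq:mu} by taking indicator functions of single edges.

The bracket involves only differences, so we may replace $F_h$ by $G=F_h-1$. The function $G$ equals $-1$ where team $h$ is not ready, and $0$ elsewhere. Apply Lemma~\ref{lem:parts} with this index $h$ and with $G$ in place of $F_h$. There are three kinds of boundary paths.

\medskip\noindent\emph{Case 1: $w\in\PP_m^0$ with $m\ne h$.}
Team $m$ is not ready anywhere on $w$. Thus $F_m$ vanishes on $w$, and $\varphi(w)=0$.

\medskip\noindent\emph{Case 2: $w\in\PP_m^T$, for any $m$.}
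Suppose that $\varphi(w)\ne0$. Then $G(w_{h-1})\ne0$, so team $h$ is not ready in $w_{h-1}$, and hence not in $w_0$. In the state $w_0$, the time of team $m$ therefore exceeds that of team $h$ by more than $T-2r=k(L+1)$. List in increasing order the times in $w_0$ from that of team $h$ to that of team $m$. The list has at most $k$ entries, so two consecutive entries differ by at least $L+1$. Let $U$ be the set of teams whose times lie above this gap. Then $m\in U$ and $h\notin U$.

Each time increases by at most one along $w$. At every point of $w$, each team in $U$ is consequently at least $L$ time steps ahead of each team outside $U$. By (P3), markers of teams outside $U$ contribute nothing to the ranks defining $E_i$ for $i\in U$. Hence a step of $w$ whose direction is outside $U$ leaves every $F_i$ with $i\in U$ unchanged.

Since $h\notin U$, the product in Eq.~\eqref{eq:phi} contains a difference of $F_i$ for every $i\in U$, and these differences are taken across $|U|$ distinct steps. But $w$ has no step in direction $m$, so only $|U|-1$ of its steps have their direction in $U$. One of the differences is therefore zero, a contradiction. Thus $\varphi(w)=0$ in this case too.

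\medskip\noindent\emph{Case 3: $w\in\PP_h^0$.}
Here $G=-1$. By (P2), all markers of team $h$ are at position $0$, where they do not affect the edges of the other teams. Remove team $h$ and renumber the others in their original order. This preserves the order of their sites, and it identifies $\PP_h^0$, with its signs, with the set of paths defining the bracket for $j-1$ teams. The sum of $\sgn(w)\varphi(w)$ over $\PP_h^0$ is therefore the negative of that bracket.

\medskip
The sum in Case~3 has coefficient $-1$ in Eq.~\eqref{eq:parts}, and all other sums vanish. This proves the required equality.
\end{proof}

The weighting $\mu_k$ has the desired marginals, but it uses $(r+1)k$ vertices. To reduce this number to $rk+d$, we discard the paths that start with more than $d$ ready teams. They have no effect on the marginals that we need.

\begin{proof}[Completion of the proof of Theorem~\ref{thm:weights}]
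The weightings $\mu_0,\ldots,\mu_d$ constructed above satisfy (ii). Define $\mu$ in the same way as $\mu_k$, but use in Eq.~\eqref{eq:bracket} only those paths $v$ for which at most $d$ teams are ready in $v_0$.

On such a path, at least $k-d$ teams start at a time below $2r$, so their times remain at most $2r$. By (P2), each of them keeps a marker at position $0$. In every state of the path, the number of markers at positive positions is therefore at most
\[
(r+1)k-(k-d)=rk+d.
\]
Together with Lemma~\ref{lem:matching}, this proves (i).

Let $J\subseteq[k]$ with $|J|\le d$. Take $f_i\equiv1$ for $i\notin J$, and let $f_i$ be arbitrary for $i\in J$. On a discarded path, at least $d+1$ teams are ready throughout, and one of them has an index $i\notin J$. Its function $F_i$ is constantly $1$ on the path, so the path contributes zero to Eq.~\eqref{eq:bracket}. Thus $\mu$ and $\mu_k$ have the same marginal on $J$. By repeated use of Lemma~\ref{lem:marginal}, this marginal is $\mu_{|J|}$, proving (iii).
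\end{proof}

\section{Blockers, drawings and zero-sum matchings}\label{sec:consequences}
We first record three direct consequences of the Ramsey theorem. We then return to the weights and reduce them modulo a prime. This second application uses their integrality, which played no part in Section~\ref{sec:ramsey}.

\subsection{Blockers, further colours and twisted drawings}
Following de Castro~\cite{dC}, call a set of edges of $K_n$ a \emph{blocker} if it contains an edge of every nonnested $k$-matching. His constructions show that a blocker can have fewer edges than the conjecture in~\cite{BFT} predicted. Theorem~\ref{thm:main} gives a matching that every blocker must nevertheless contain.

\begin{corollary}\label{cor:blocker}
Let $1\le\ell\le k$. Every blocker for the nonnested $k$-matchings of $K_{2k+\ell-1}$ contains a nonnested $\ell$-matching.
\end{corollary}
\begin{proof}
Colour the blocker blue and all other edges red. There is no red nonnested $k$-matching, so Theorem~\ref{thm:main} supplies a blue nonnested $\ell$-matching.
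\end{proof}

The restriction $\ell\le k$ is necessary. The edges of a clique on $k+\ell$ vertices form a blocker, since all other edges meet the remaining $k-1$ vertices. For $\ell>k$, this clique has no $\ell$-matching at all.

Barát, Gyárfás and Tóth~\cite{BGT} also stated their conjecture for any number of colours and arbitrary target sizes. Merging colours proves it, in every uniformity, when one target is large compared with the others. We make no claim outside this range.

\begin{corollary}\label{cor:colours}
Let $k,k_1,\ldots,k_c$ be positive integers with $d=\sum_{i=1}^{c}(k_i-1)<k$. Every colouring of $K^{(r)}_{rk+d}$ with colours $0,1,\ldots,c$ has a nonnested $k$-matching in colour $0$ or a nonnested $k_i$-matching in some colour $i\ge1$.
\end{corollary}
\begin{proof}
Treat colour $0$ as red and all other colours as blue, and apply Theorem~\ref{thm:main} with $\ell=d+1$. A blue matching with $d+1$ edges has at least $k_i$ edges of some colour $i\ge1$.
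\end{proof}

In the \emph{twisted drawing} of $K_n$, introduced by Harborth and Mengersen~\cite{HM}, the curves representing two edges cross exactly when the edges are nested. The graph case of Theorem~\ref{thm:main} therefore gives the following counterpart of the straight-line theorem in~\cite{KPT}.

\begin{corollary}\label{cor:twisted}
Every red--blue colouring of the twisted drawing of $K_{3k-1}$ has $k$ edges of one colour that are drawn as pairwise disjoint curves.
\end{corollary}

\subsection{Edge labels in a group}
Suppose that each edge is labelled by an element of an abelian group. A matching is \emph{zero-sum} if its labels add up to zero. For labels $0$ and $1$ in $\ZZ_k$, where $k\ge2$, a $k$-matching is zero-sum exactly when all its labels agree. A zero-sum theorem for $\ZZ_k$ thus contains the two-colour theorem for that value of $k$. The proof below combines our weights with Olson's group algebra argument~\cite{Olson}.

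\begin{theorem}\label{thm:zero}
Let $p$ be a prime, let $n_1,\ldots,n_c$ be powers of $p$, and put
\[
\Gamma=\ZZ_{n_1}\oplus\cdots\oplus\ZZ_{n_c},\qquad d=\sum_{i=1}^{c}(n_i-1).
\]
Let $r\ge2$, and let $k$ be a positive multiple of $|\Gamma|$. The least $n$ such that every labelling of the edges of $K_n^{(r)}$ by elements of $\Gamma$ has a zero-sum nonnested $k$-matching is $rk+d$.
\end{theorem}
\begin{proof}
Let $g_i$ generate the $i$th summand of $\Gamma$. For the lower bound, take $rk+d-1$ vertices. For each $i$, give the value $g_i$ to $n_i-1$ of them, and give the value zero to the remaining $rk-1$. Label each edge by the sum of the values of its vertices. A $k$-matching covers $rk$ vertices, so its label sum is $\sum_i a_ig_i$ with $0\le a_i<n_i$ and some $a_i>0$. This sum is not zero.

For the upper bound, let $\lambda$ be a labelling on $rk+d$ vertices. Since $d<|\Gamma|\le k$, we may take the weightings of Theorem~\ref{thm:weights} for this $d$. Work in the group algebra $\mathbb F_p[\Gamma]$, whose basis elements $X^g$, $g\in\Gamma$, multiply by $X^gX^{g'}=X^{g+g'}$. Let $I$ be the ideal generated by the elements $X^{g_i}-1$. It contains $X^g-1$ for every $g\in\Gamma$. In characteristic $p$,
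\[
(X^{g_i}-1)^{n_i}=X^{n_ig_i}-1=0.
\]
A product of $d+1$ generators of $I$ uses the $i$th generator at least $n_i$ times for some $i$. Hence $I^{d+1}=0$.

Put $y(e)=X^{\lambda(e)}-1\in I$, and consider
\[
Z=\sum_{(e_1,\ldots,e_k)}\mu(e_1,\ldots,e_k)\,X^{\lambda(e_1)+\cdots+\lambda(e_k)}
 =\sum_{J\subseteq[k]}\ \sum_{(e_1,\ldots,e_k)}\mu(e_1,\ldots,e_k)\prod_{i\in J}y(e_i).
\]
The terms with $|J|>d$ vanish. For $|J|=j\le d$, the inner sum depends only on the marginal of $\mu$ on $J$, which is $\mu_j$. Therefore
\[
Z=\sum_{j=0}^{d}\binom kj\sum_{(e_1,\ldots,e_j)}\mu_j(e_1,\ldots,e_j)\prod_{i=1}^{j}y(e_i).
\]
Modulo $p$, we have $(1+z)^k=(1+z^{|\Gamma|})^{k/|\Gamma|}$, so $p$ divides $\binom kj$ for $1\le j<|\Gamma|$. Only the term $j=0$ survives, and $Z=\mu_0=1$. The coefficient of $X^0$ in $Z$ is thus nonzero. Some sequence in the support of $\mu$ must have label sum zero, and its edges form a nonnested $k$-matching.
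\end{proof}

For example, every labelling of the edges of the ordered graph $K_8$ by integers has a nonnested $3$-matching whose label sum is divisible by $3$. More generally, $3k-1$ vertices suffice for divisibility by $k$ whenever $k$ is a prime power. The same divisibility of binomial coefficients singles out prime powers in the equipartition theorem of Blagojević and Ziegler~\cite{BZ}. The planar configuration spaces used there suggested the motion in Subsection~\ref{sec:markers}, although our proof needs no result about them.

\section{Conclusion}\label{sec:conclusion}
With two colours, a nonnested matching is forced by exactly as many vertices as an unrestricted one. This holds for all target sizes and in every uniformity, and for graphs it proves the two-colour conjecture of Barát, Gyárfás and Tóth. The proof does not estimate the number of edges in either colour. It uses integer weights whose marginals are equal and are carried by short initial intervals. Over the real numbers these weights give the Ramsey theorem, and modulo a prime they give the zero-sum theorem.

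The two applications leave two natural problems. The theorem of Bialostocki and Dierker holds for every cyclic group, so one may ask whether $3k-1$ vertices force a zero-sum nonnested $k$-matching over $\ZZ_k$ for every $k$. The first case not covered by Theorem~\ref{thm:zero} is $k=6$. The second problem is algorithmic. Our weights are sums over a $k$-dimensional grid, and the proof gives no procedure that finds the monochromatic matching in time polynomial in $k$. We do not know whether such a procedure exists.

\end{document}
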